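# A necessary and sufficient integral condition in the theory of the Beltrami equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Beltrami equation with locally integrable dilatation has a homeomorphic ACL solution if and only if every point admits a barrier, that is, a continuous function of finite energy tending to infinity at that point. The Lehto condition is the case of radial barriers. We also determine all Borel functions $\Phi$, convex or not, for which the integrability of $\Phi(K_\mu)$ guarantees solvability.

## 1. Introduction

Many existence theorems are known for degenerate Beltrami equations, see [AIM], [BJ], [Da], [GMSV], [Le] and, among later works, [GRSS], [GRSY], [Se]. They give sufficient conditions. Ryazanov, Srebro and Yakubov [RSY] derived a series of them from an extension of Lehto's theorem, and found the convex $\Phi$ for which *all* equations with $\Phi(K_\mu)\in L^1$ are solvable. We give a condition that is necessary and sufficient for an *individual* equation. Sections 2 and 3 contain the lemmas, and Section 4 proves sufficiency. Section 5 proves necessity and removes convexity and monotonicity from the criterion of [RSY]. Earlier work and two examples are discussed in Section 6.

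Throughout, $D\subset\mathbb C$ is a domain, $m$ is area, and $\mu$ is measurable with $|\mu|<1$ a.e. in $D$. We study the **Beltrami equation**
$$f_{\bar z}=\mu f_z. \tag{1.1}$$
Its **dilatation** and **tangential dilatation** are
$$K=K_\mu=\frac{1+|\mu|}{1-|\mu|},\qquad K^T_\mu(z,z_0)=\frac{\big|1-\frac{\overline{z-z_0}}{z-z_0}\mu(z)\big|^2}{1-|\mu(z)|^2}.$$
A homeomorphic ACL solution $f:D\to\mathbb C$ is a **strong ring solution** if $f^{-1}\in W^{1,2}_{loc}$ and
$$M(f\Gamma)\le\int_{D\cap\{r_1<|z-z_0|<r_2\}}K_\mu^T(z,z_0)\,\eta^2(|z-z_0|)\,dm \tag{1.2}$$
for all $z_0\in\overline D$, $0<r_1<r_2$ and $\eta\ge0$ with $\int_{r_1}^{r_2}\eta=1$. Here $M$ is the conformal modulus and $\Gamma$ is the family of paths in $D$ crossing the ring. Such a solution can exist only if $K\in L^1_{loc}$, see [RSY, Section 1].

The existence theorems of [RSY] rest on Theorem 1.14 there. It gives a strong ring solution when $K\in L^1_{loc}$ and, for every $z_0\in D$ and some $\delta<\operatorname{dist}(z_0,\partial D)$,
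$$\int_0^\delta\frac{dr}{r\,q_{z_0}(r)}=\infty, \tag{1.3}$$
where $q_{z_0}(r)$ is the mean of $K^T_\mu(\cdot,z_0)$ on the circle $|z-z_0|=r$.

A **barrier** at $z_0$ is a real function $h$, continuous and of class $W^{1,1}_{loc}$ in a punctured neighborhood $U$ of $z_0$, such that
$$\lim_{z\to z_0}h(z)=+\infty,\qquad \int_U\frac{|h_{\bar z}-\mu h_z|^2}{1-|\mu|^2}\,dm<\infty. \tag{1.4}$$

**Theorem 1.5.** *Let $K_\mu\in L^1_{loc}(D)$. The following are equivalent:*

*(i) equation (1.1) has a strong ring solution;*

*(ii) equation (1.1) has a homeomorphic ACL solution;*

*(iii) there is a barrier at every point of $D$.*

*Hence, for arbitrary $\mu$, a strong ring solution exists if and only if $K_\mu\in L^1_{loc}$ and (iii) holds.*

No uniformity in $z_0$ is required. If (1.3) holds, choose a locally bounded $\omega$ on $(0,\delta]$ with $0\le\omega\le 1/(rq_{z_0})$ and $\int_0^\delta\omega=\infty$. This is possible because $1/q_{z_0}$ is at most the circular mean of $K$, so the divergence occurs at $0$. Then $\log\big(1+\int_{|z-z_0|}^\delta\omega\big)$ is a locally Lipschitz barrier. Thus Theorem 1.5 contains the existence theorems of [RSY]. Section 6 exhibits a solvable equation with no locally Lipschitz barrier at some point.

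**Corollary 1.6.** *Let $K_\mu\in L^1_{loc}(D)$. If (1.1) has a homeomorphic ACL solution near each point, then it has one in $D$.*

This is not a formal gluing statement, since two local solutions need not differ by a conformal map.

## 2. On commuting functions of finite energy

In Sections 2–4 we assume $K\in L^1_{loc}$. We identify vectors with complex numbers and put $X\wedge Y=X_1Y_2-X_2Y_1$. For real $a$, the formula
$$|\nabla a|_\mu^2=\langle A\nabla a,\nabla a\rangle=\frac{4|a_{\bar z}-\mu a_z|^2}{1-|\mu|^2}$$
defines a symmetric matrix $A(z)$ with eigenvalues $K^{\pm1}$. In particular,
$$K^{-1}|X|^2\le|X|_\mu^2\le K|X|^2,\qquad |X\wedge Y|\le|X|_\mu|Y|_\mu .$$
The operator $*X=iAX$ satisfies $**=-1$ and $X\wedge *Y=\langle X,AY\rangle$. A map $f=u+iv$ solves (1.1) exactly when $\nabla v=*\nabla u$. In that case its Jacobian is $J=|\nabla u|_\mu^2=|\nabla v|_\mu^2$, and
$$|p_1\nabla u+p_2\nabla v|_\mu^2=(p_1^2+p_2^2)J. \tag{2.1}$$

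Let $L^2_\mu$ be the Hilbert space of fields with $\int|X|_\mu^2<\infty$, and write $\|a\|$ for the norm of $\nabla a$ in it. For open $G$, let $W(G)$ consist of the real $a\in W^{1,1}_{loc}(G)$ with $|\nabla a|_\mu\in L^2_{loc}$. Convergence in $W$ means local convergence of the functions in $L^1$ and of their gradients in $L^2_\mu$. The continuous members of $W(G)$ form $\mathcal C(G)$. The subscript $c$ indicates compact support.

Call $F\in C^1(\mathbb R^k)$ **admissible** if its gradient is bounded. By dominated convergence, composition with such an $F$ is continuous from $W^k$ to $W$.

Let $h$ be a barrier at $z_0$. For large $j$, the functions $\min\{(h-j)^+,1\}$, restricted to a small disk, give
$$c_j\in\mathcal C_c,\quad 0\le c_j\le1,\quad c_j=1\text{ near }z_0,\quad \operatorname{diam}\operatorname{supp}c_j\to0,\quad\|c_j\|\to0. \tag{2.2}$$

If $a,b\in W(G)$ and one of them has compact support, put
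$$[a,b]=\int\nabla a\wedge\nabla b\,dm .$$
This vanishes if one of the functions is locally Lipschitz. It need not vanish in general, and this is the main difficulty.

We say that $a\in W(G)$ **commutes** with $b\in\mathcal C(G)$, and write $a\sim b$, if
$$[a,\varphi(z,b)]=0\qquad\text{for all }\varphi\in C^1_c(G\times\mathbb R).$$
The relation is linear in $a$ and local in $G$. It is preserved when $a_j\to a$ in $W$ and $b_j\to b$ both in $W$ and locally uniformly. A family in $\mathcal C(G)$ is **commuting** if any two of its members commute.

**Lemma 2.3.** *If $a_1,\dots,a_k\sim b$ and $F$ is admissible, then $F(a_1,\dots,a_k)\sim b$.*

*Proof.* Fix $q=\varphi(z,b)$. Put $L_t=\{q=t\}$ for $t\ne0$, and $\tau=-i\nabla q/|\nabla q|$. We show that each $a_l$ is absolutely continuous along almost all level curves of $q$.

*The level sets.* Continuous Sobolev functions satisfy the coarea formula [MSZ]:
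$$\int\rho\,|\nabla q|\,dm=\int dt\int_{L_t}\rho\,d\mathcal H^1\qquad(\rho\ge0\text{ Borel}). \tag{2.4}$$
So, for a.e. $t$, the compact set $L_t$ has finite length and meets a prescribed null set in zero length. By the coarea formula for perimeters, its length equals the perimeter of $\{q>t\}$. An integral 1-cycle is a countable sum of rectifiable Jordan curves with additive lengths [Fe, 4.2.25]. Hence $L_t$ is a countable union of such curves, up to zero length.

By Moore's theorem [Mo], only countably many $L_t$ contain a triod. Continua of finite length are arcwise connected. Therefore, for a.e. $t$, each of these Jordan curves is a component of $L_t$.

We shall use the following fact.

$(*)$ A finite divergence-free vector measure carried by a rectifiable Jordan curve is a constant multiple of the oriented tangent measure of the curve.

Indeed, such a measure is the rotated gradient of a $BV_{loc}$ function that is constant on each side of the curve.

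*An identity on the level curves.* Fix $a=a_l$. Let $M_1(x)$ and $M_2(y)$ be the essential suprema of $|a|$ on the vertical and horizontal sections of $\operatorname{supp}q$, taken as $0$ on empty sections. They are finite a.e. Put
$$\Lambda(x,y)=\Big(\int_0^x\frac{ds}{1+M_1(s)},\ \int_0^y\frac{ds}{1+M_2(s)}\Big).$$
This is a Lipschitz homeomorphism with invertible differential a.e., and $a\,D\Lambda$ is essentially bounded on $\operatorname{supp}q$.

Let $\xi=\zeta\circ\Lambda$ with $\zeta$ smooth, and let $\eta\in C^1(\mathbb R)$, $\eta(0)=0$. Since $a\sim b$, mollifying $\xi$ gives $[a,\xi\eta(q)]=0$. We also have
$$\int\nabla\xi\wedge\big(\eta(q)\nabla a+a\eta'(q)\nabla q\big)\,dm=0.$$
This holds for truncations of $a$ because $\xi$ is Lipschitz, and it passes to the limit because $a\nabla\xi$ is bounded. Adding the two identities gives
$$\int\eta'(q)\,(\xi\nabla a+a\nabla\xi)\wedge\nabla q\,dm=0 .$$
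Apply (2.4), first for a countable dense set of $\zeta$. For a.e. $t$ and all $\zeta$ we get
$$\int_{L_t}\big(\xi\langle\nabla a,\tau\rangle+a\langle\nabla\xi,\tau\rangle\big)\,d\mathcal H^1=0, \tag{2.5}$$
with both terms integrable.

A component $\gamma$ of $L_t$ is a decreasing intersection of relatively open and closed subsets. Multiply $\zeta$ by smooth functions equal to $1$ near the $\Lambda$-images of these subsets and to $0$ near the rest of $\Lambda(L_t)$. In the limit, (2.5) holds with $\gamma$ in place of $L_t$.

*Conclusion.* Let $\gamma$ be one of the Jordan components. The same identity with $a=1$ and $\Lambda=\mathrm{id}$, together with $(*)$, shows that $\tau$ is the unit tangent for one orientation of $\gamma$. Taking $\xi=1$ shows that $\langle\nabla a,\tau\rangle$ has a single-valued absolutely continuous primitive $H$ on $\gamma$. Hence
$$\int_\gamma(a-H)\,d(\zeta\circ\Lambda)=0\qquad\text{for all }\zeta.$$
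By $(*)$ on $\Lambda(\gamma)$, the function $a-H$ is constant a.e. on $\gamma$.

The one-dimensional chain rule now gives $\int_\gamma\langle\nabla F(a_1,\dots,a_k),\tau\rangle\,d\mathcal H^1=0$. Summing over $\gamma$ and integrating in $t$, we obtain $[F(a_1,\dots,a_k),q]=0$. ∎

**Corollary 2.6.** *On $\mathcal C(G)$ the relation $\sim$ is reflexive and symmetric. If $\mathcal B$ is commuting, so is the family of all $F(z,b_1,\dots,b_k)$ with $F\in C^1$ and $b_l\in\mathcal B$.*

*Proof.* For smooth $\varphi$, let $\Psi(z,t)=\int_0^t\varphi(z,s)\,ds$. Then $\nabla b\wedge\nabla(\varphi(z,b))$ is the curl of the compactly supported $W^{1,1}$ field $(\nabla_z\Psi)(z,b(z))$. By approximation in $\varphi$, $b\sim b$.

The coordinates $x,y$ commute with every $b$. So $a\sim b$ implies $\varphi(z,a)\sim b$. Hence $[\varphi(z,a),b]=0$, which is $b\sim a$.

Finally, put $p=F(z,b_1,\dots,b_k)$. Lemma 2.3, used locally, gives $p\sim b$ for each $b\in\mathcal B$. So $b\sim p$, and a second application of the lemma finishes the proof. ∎

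## 3. Connection with slit mappings

In this section $\Delta\Subset D$ is a disk with a barrier at each of its points. Let $\overline{\mathcal C}$ be the closure of $\mathcal C(\Delta)$ in $W(\Delta)$. It is stable under admissible compositions. Put
$$\mathcal N=\{n\in W_c(\Delta):\ [n,c]=0\text{ for all }c\in\mathcal C(\Delta)\}.$$

We use the following case of the superposition principle [AT, Theorem 7.1]. Let $\nu$ be a finite Borel measure on $\mathbb R^{\mathbb N}$, and let $V$ be a Borel field with all components in $L^1(\nu)$. Suppose $\int\sum_jV^j\partial_jF\,d\nu=0$ for all $F\in C^1_b$ depending on finitely many coordinates. Then there is a measure on paths parametrized by $[0,1]$ whose marginal at each time is $\nu$, and for which almost every path is coordinatewise absolutely continuous with velocity $V$.

**Lemma 3.1.** *We have $\overline{\mathcal C}=\{a\in W(\Delta):[a,n]=0\text{ for all }n\in\mathcal N\}$ and $\mathcal N\subset\overline{\mathcal C}$.*

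*Proof.* Clearly $[\overline{\mathcal C},\mathcal N]=0$. Conversely, let $[a,\mathcal N]=0$, and let $\Delta'$ be a smaller concentric disk. Suppose $Y\in L^2_\mu(\Delta')$ satisfies $\int_{\Delta'}\nabla c\wedge Y=0$ for all $c\in\mathcal C(\Delta)$. Extended by zero, $Y$ is curl-free, so $Y=\nabla n$ with $n\in\mathcal N$. Thus $\int_{\Delta'}\nabla a\wedge Y=0$. The Hahn–Banach theorem and the Poincaré inequality give $a\in\overline{\mathcal C}$.

Now let $n\in\mathcal N$ and $X=i\nabla n$. By (2.2), there is a countable family $\{c_j\}\subset\mathcal C_c(\Delta)$ such that each $z\in\Delta$ satisfies $c_j(z)>1/2$ along a sequence with $\|c_j\|+\operatorname{diam}\operatorname{supp}c_j\to0$.

Embed $\overline\Delta$ in $\mathbb R^{\mathbb N}$ by $\iota=(x,y,c_1,c_2,\dots)$. Take $\nu=\iota_*(m|_\Delta)$ and $V^j\circ\iota=\langle X,\nabla\iota_j\rangle$. The superposition principle applies because $[n,F\circ\iota]=0$, and its paths stay in the compact set $\iota(\overline\Delta)$. We obtain a finite measure $P$ on absolutely continuous paths $\gamma:[0,1]\to\overline\Delta$ with $\gamma'=X(\gamma)$. Its time marginals are $m|_\Delta$, and
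$$\int\operatorname{Var}(c_j\circ\gamma)\,dP=\int|\nabla n\wedge\nabla c_j|\,dm\le\|n\|\,\|c_j\|.$$
If $c_j(z)>1/2$, then every path through $z$ starting outside $\operatorname{supp}c_j$ has $\operatorname{Var}(c_j\circ\gamma)\ge1/2$. Consequently,
$$P\{\gamma:\ z\in\gamma([0,1])\}=0\qquad\text{for every }z\in\Delta. \tag{3.2}$$

Let $\theta_\gamma(z)=\operatorname{Im}\int_\gamma\frac{d\zeta}{\zeta-z}$. This function is integrable for $P\times m|_\Delta$. By the Cauchy–Pompeiu formula,
$$\int\theta_\gamma(z)\,dP=\operatorname{Im}\int\frac{X(\zeta)}{\zeta-z}\,dm(\zeta)=-2\pi n(z)\quad\text{a.e.}$$
Let $T_k$ be truncation at $\pm k$, and put $n_k=\int T_k(\theta_\gamma)\,dP$. Then $n_k\to-2\pi n$ in $L^1(\Delta)$. Each $n_k$ is continuous, by (3.2) and dominated convergence.

It remains to bound the energies. The distributional gradient of $\theta_\gamma$ is the measure
$$2\pi\,\gamma_*(i\gamma'\,dt)+\big(\nabla\arg(z-\gamma(1))-\nabla\arg(z-\gamma(0))\big)\,dm .$$
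Mollifying $\theta_\gamma$ and using $|T_k'|\le1$, we get for $\xi\in C_c^\infty(\Delta;\mathbb R^2)$
$$\Big|\int T_k(\theta_\gamma)\operatorname{div}\xi\Big|\le2\pi\int_0^1|\langle\xi(\gamma),i\gamma'\rangle|\,dt+\int\Big(\frac{|\xi|}{|z-\gamma(0)|}+\frac{|\xi|}{|z-\gamma(1)|}\Big)dm.$$
Integration against $P$ yields
$$\Big|\int n_k\operatorname{div}\xi\Big|\le2\pi\int|\langle\xi,\nabla n\rangle|+C\int|\xi|\le C'\Big(\int\langle A^{-1}\xi,\xi\rangle\Big)^{1/2}.$$
Here we used $K\in L^1(\Delta)$, and $C'$ does not depend on $k$. So the $\nabla n_k$ are bounded in $L^2_\mu(\Delta)$. By Mazur's lemma, convex combinations of the $n_k$ converge to $-2\pi n$ in $W(\Delta)$. ∎

**Lemma 3.3.** *Let $\mathcal B\subset\mathcal C(D)$ be commuting, and replace $\mu$ by $0$ outside $\Delta$. There are a solution $f=u+iv$ of (1.1) with $u,v\in W(\mathbb C)$ and a continuous map $g\in W^{1,2}_{loc}(\mathbb C)$ such that $g\circ f=\mathrm{id}$, the difference $g(w)-w$ has a finite limit at $\infty$, and:*

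*(a) Preimages under $g$ of points and open disks are connected, and almost every point has exactly one preimage. Moreover, $J>0$ a.e. and*
$$\int\rho(f)\,J\,dm=\int\rho\,dm\qquad(\rho\ge0\text{ Borel}). \tag{3.4}$$

*(b) For $b\in\mathcal B\cup\{x,y\}$, the function $\hat b=b\circ g$ lies in $W^{1,2}_{loc}(g^{-1}\Delta)$, and $\nabla b=(Df)^T(\nabla\hat b)\circ f$ a.e. in $\Delta$.*

*(c) $u|_\Delta\in\overline{\mathcal C}$, and each fiber $g^{-1}(z)$, $z\in\Delta$, is a point or a horizontal segment.*

*Proof. Step 1: the solution.* Let $\mathcal P$ consist of the functions $F(z,b_1,\dots,b_k)$, with $F\in C^1$ and $b_l\in\mathcal B$, that have compact support in $\Delta$. Put
$$\mathcal T=C_c^\infty(\mathbb C)+\mathcal P+\mathcal N,\qquad\mathcal A=\{a\in W(\mathbb C):[a,\mathcal T]=0\}.$$
Corollary 2.6 and Lemma 3.1 give $\mathcal T\subset\mathcal A$. A function $a\in W(\mathbb C)$ belongs to $\mathcal A$ exactly when $a|_\Delta\in\overline{\mathcal C}$ and $a\sim q$ in $\Delta$ for all $q\in\mathcal P$. By Lemma 2.3, $\mathcal A$ is therefore stable under admissible compositions.

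The functional $t\mapsto\int\langle A\nabla y,\nabla t\rangle=\int_\Delta\langle(A-I)\nabla y,\nabla t\rangle$ on $\mathcal T$ is bounded for $\|t\|$. The Riesz theorem gives $v=y+v_0$, with $\nabla v_0$ in the $L^2_\mu$-closure of $\nabla\mathcal T$, such that $\int\langle A\nabla v,\nabla t\rangle=0$ for all $t\in\mathcal T$. Hence $-*\nabla v=\nabla u$ for some $u\in\mathcal A$, and $f=u+iv$ solves (1.1). Also $v\in\mathcal A$, and
$$[a,v]=0\qquad\text{for all }a\in\mathcal A\text{ with compact support}. \tag{3.5}$$
Outside $\overline\Delta$ the map $f$ is holomorphic and $f'-1\in L^2$. So $f(z)=z+\mathrm{const}+O(1/z)$.

*Step 2: a measurable inverse.* For $\psi\in C_c^\infty(\mathbb R^2)$ put $\Psi(s,t)=\int_{-\infty}^s\psi(\sigma,t)\,d\sigma$. Let $f_1=u_1+iv_1$ be a smooth map equal to $f$ near $\infty$. By (3.5),
$$\int\psi(f)J-\int\psi(f_1)J_{f_1}=[\Psi(f)-\Psi(f_1),v]+[\Psi(f_1),v-v_1]=0.$$
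Since $f_1$ is proper of degree one, (3.4) follows.

Up to a null set, $\{J>0\}$ is a countable union $\Omega$ of Borel sets on which $f$ is Lipschitz. By (3.4) and the area formula, a.e. $w$ has exactly one preimage $g(w)$ in $\Omega$. The map $g$ is locally bounded and is the holomorphic inverse of $f$ near $\infty$. Also $g\circ f=\mathrm{id}$ a.e. in $\Omega$.

*Step 3: derivatives.* Let $b\in C_c^\infty(\mathbb C)+\mathcal P$, and write $\nabla b=p_1\nabla u+p_2\nabla v$ on $\Omega$. Off $\Omega$ we have $Df=0$ a.e. With subscripts on $\psi,\Psi$ denoting partial derivatives,
$$\int\big(\psi(f)p_1+b\,\psi_1(f)\big)J=[b\psi(f),v]=0,$$
$$-\int\big(\psi(f)p_2+b\,\psi_2(f)\big)J=[b,\Psi(f)]-[b\Psi_2(f),v]=0.$$
The brackets vanish by (3.5) and because $b\in\mathcal T$ and $\Psi(f)\in\mathcal A$. By (3.4), these identities say that $\nabla(b\circ g)=(p_1,p_2)\circ g$ in distributions. This gradient is in $L^2$ by (2.1).

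Taking cut-off coordinates for $b$, we obtain $g\in W^{1,2}_{loc}$ and $J_g=1/J(g)>0$ a.e.

*Step 4: topology.* A planar $W^{1,2}_{loc}$ map with a.e. positive Jacobian has a continuous representative, which sends null sets to null sets ([VG], see also [HK]). As $g$ is proper of degree one, it is onto. Hence $\Omega$ has full measure and a.e. point has one preimage.

Let $B$ be an open disk and $G$ a component of $g^{-1}(B)$. The degree of $g:G\to B$ equals $m(B)^{-1}\int_GJ_g>0$, so $g(G)=B$. Since a.e. point has one preimage, there is only one such component. Each fiber is thus a decreasing intersection of continua.

Redefine $f$ on a null set so that $f(z)\in g^{-1}(z)$ for all $z$. This proves (a) and (b).

*Step 5: the fibers.* Suppose $z_0\in\Delta$ and $e=g^{-1}(z_0)$ meets two lines $\operatorname{Im}w=t_1$ and $\operatorname{Im}w=t_2$, where $t_1<t_2$. Then $e$ separates the two ends of the strip between these lines. Let $G$ be the component of the strip minus $e$ containing the left end. Put
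$$\psi(s,t)=\alpha(s)\beta(t)\mathbf 1_G(s,t).$$
Here $\beta\in C_c^\infty(t_1,t_2)$ has integral $1$, and the smooth function $\alpha$ equals $0$ near $-\infty$ and $1$ on a right half-line containing $\operatorname{Re}e$.

The set $e$ is null by (3.4). Off $e$, the function $\psi$ is smooth and bounded, with bounded gradient and bounded support. So $a=\psi\circ f$ agrees, outside any given neighborhood of $z_0$, with an element $\tilde\psi\circ f$ of $\mathcal A$, where $\tilde\psi\in C_c^\infty$. Since $|\nabla a|_\mu^2\le CJ$ and $a$ is bounded, $a\in W_c(\mathbb C)$.

We claim that $a\in\mathcal A$. With $c_j$ as in (2.2), the functions $(1-c_j)a$ belong to $\overline{\mathcal C}$ and tend to $a$. Thus $[a,\mathcal N]=0$.

If $q\in\mathcal P$ vanishes near $z_0$, then $[a,q]=0$. Subtracting a smooth function gives the same for $q$ constant near $z_0$. A general $q\in\mathcal P$ is a limit of such functions $\eta_j(q)$, because $\nabla q=0$ a.e. on $\{q=q(z_0)\}$. This proves the claim.

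Now (3.5) and (3.4) give $0=[a,v]=\int_{\mathbb C\setminus e}\psi_1\,dm=1$, a contradiction. ∎

**Remark 3.6.** The map $f$ is locally bounded, and its cluster values at $z$ lie in $g^{-1}(z)$. So $u$ is continuous wherever the fiber is a point. By (c), $v$ is continuous throughout $\Delta$, and $v\circ g=\operatorname{Im}w$ on $g^{-1}\Delta$.

Put $\hat u=\operatorname{Re}w$ and $\hat v=\operatorname{Im}w$. For $a\in\mathcal B\cup\{u,v\}$, $b\in\mathcal B\cup\{v\}$ and $\varphi\in C_c^1(\Delta\times\mathbb R)$, part (b) and (3.4) give
$$[a,\varphi(z,b)]=\int\nabla\hat a\wedge\nabla\big(\varphi(g,\hat b)\big)\,dm=0,$$
since both functions on the right are in $W^{1,2}_{loc}$ and the second has compact support. Thus $a\sim b$ in $\Delta$.

## 4. Sufficiency of the barrier condition

Assume (iii). The cut-off functions (2.2) at different points need not commute. The next lemma constructs cut-off functions that do.

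**Lemma 4.1.** *Let $b_1,\dots,b_k\in\mathcal C_c(D)$ commute, where $k\ge0$. Let $\Delta\Subset D$ be a disk and let $\varepsilon>0$. Then there is a finite commuting family $b_1',\dots,b_k',c_1,\dots,c_l$ in $\mathcal C_c(D)$ such that*
$$\operatorname{supp}b_j'\subset\operatorname{supp}b_j,\qquad \sup|b_j'-b_j|+\|b_j'-b_j\|<\varepsilon,$$
$$\operatorname{supp}c_j\subset\Delta,\qquad\|c_j\|<\varepsilon,\qquad\max_jc_j\ge1\ \text{ on }\tfrac12\Delta .$$

*Proof.* Take $f=u+iv$ and $g$ from Lemma 3.3, and put $b_0=v|_\Delta$. Let $Z$ be the set of points of $\Delta$ with nondegenerate fiber. We make the $b_j$ locally constant near $Z$, and then make $u$ continuous by changing it only there.

*Step 1: flattening.* The set $Z$ is null, and so is $g^{-1}(Z)$ by (3.4). If $t\in b_j(Z)$, the level set $\{\hat b_j=t\}$ contains a segment lying in $g^{-1}(Z)$. By (2.4) for $\hat b_j$, the set $T=\bigcup_{j=0}^kb_j(Z)$ has length zero.

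Given $\delta>0$, choose an open $O\supset T$ of length less than $\delta$. Put
$$\eta(t)=\int_0^t\mathbf 1_{\mathbb R\setminus O},\qquad b_j'=\eta(b_j),\qquad U=\Delta\cap\bigcap_{j=0}^kb_j^{-1}(O).$$
Then $U$ is open and contains $Z$, and every $b_j'$ is locally constant in $U$. Moreover, $|b_j'-b_j|<\delta$ and
$$\|b_j'-b_j\|^2=\int_{\{b_j\in O\}}|\nabla b_j|_\mu^2\to0\qquad(\delta\to0),$$
because the image of the measure $|\nabla b_j|^2_\mu\,dm$ under $b_j$ is absolutely continuous.

Approximate $\eta$ by its mollifications and use Corollary 2.6 and Remark 3.6. It follows that $b_1',\dots,b_k'$ commute in $D$, that $b_0',\dots,b_k'$ commute in $\Delta$, and that $u\sim b_j'$ in $\Delta$.

*Step 2: a continuous real part.* Take a smooth locally finite partition of unity $\{\chi_n\}_{n\ge1}$ in $U$, with $\operatorname{supp}\chi_n$ in a disk $B_n$ of radius at most $\delta$ and $3B_n\subset U$.

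Since $u\in\overline{\mathcal C}$, it is a limit of functions in $\mathcal C(\Delta)$. Their truncations to $I_n=[\inf_{B_n}u,\sup_{B_n}u]$ still converge to $u$ in $W(B_n)$, now boundedly. So we can choose $h_n\in\mathcal C(\Delta)$ with values in $I_n$ such that $d_n=\chi_n(h_n-u)$ satisfies $\|d_n\|+\int|d_n|<2^{-n}\delta$. Put
$$\tilde u=u+\sum_nd_n .$$

In $U$ we have $\tilde u=\sum\chi_nh_n$, which is continuous. For $\zeta\in U$, the value $\tilde u(\zeta)$ lies between the infimum and supremum of $u$ on the disk about $\zeta$ of radius $\min\{2\delta,\operatorname{dist}(\zeta,\partial U)\}$. At each point of $\Delta\setminus U$ the function $u$ is continuous and equals $\tilde u$. Therefore $\tilde u\in\mathcal C(\Delta)$.

Each $d_n$ commutes with $b_j'$, which is locally constant near $\operatorname{supp}d_n$. Hence $\tilde u\sim b_j'$. Thus $\tilde u,b_0',\dots,b_k'$ is a commuting family in $\mathcal C(\Delta)$.

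*Step 3: cut-off functions.* Put $\tilde f=\tilde u+ib_0'$, and let $S$ be the closure of $\frac34\Delta$. As $\delta\to0$, the components of $\tilde f$ tend to those of $f$ in $W(\Delta)$.

We also have $g\circ\tilde f\to\mathrm{id}$ uniformly on $S$. Indeed, for $z\in S$, the closure of the connected set $g^{-1}(B(z,2\delta))$ contains a point $w$ with $\operatorname{Re}w=\tilde u(z)$. For this point,
$$|g(w)-z|\le2\delta,\qquad |w-\tilde f(z)|\le|v(g(w))-v(z)|+\delta.$$
The assertion follows from the continuity of $v$ and the uniform continuity of $g$.

Consequently, there is $r>0$ such that, for all small $\delta$,
$$|\tilde f(z)-\tilde f(z_0)|>r\qquad\text{for }z\in\partial S,\ z_0\in\tfrac12\overline\Delta .$$
Fix $\psi\in C_c^\infty(B(0,r))$, equal to $1$ near $0$, with $\int|\nabla\psi|^2<\varepsilon^2/4$. Define $c_{z_0}=\psi(\tilde f-\tilde f(z_0))$ in $S$ and $c_{z_0}=0$ elsewhere. These functions belong to $\mathcal C_c(\Delta)$, and $c_{z_0}=1$ near $z_0$. By Corollary 2.6 and locality, they commute in $D$ with each other and with $b_1',\dots,b_k'$.

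By (2.1) and (3.4), $\|\psi(f-w)\|<\varepsilon/2$ for every $w$. With $C$ depending only on $\psi$,
$$\big|\nabla\big(\psi(\tilde f-w)-\psi(f-w)\big)\big|_\mu\le C\Big(|\nabla(\tilde u-u)|_\mu+|\nabla(b_0'-v)|_\mu+\min\{1,|\tilde f-f|\}J^{1/2}\Big).$$
The right side does not depend on $w$ and tends to $0$ in $L^2(S)$. So, for small $\delta$, all $\|c_{z_0}\|<\varepsilon$. By compactness, finitely many $z_0$ suffice. ∎

*Proof of (iii)⇒(i) in Theorem 1.5.* Enumerate the disks $\Delta_n\Subset D$ with rational centers and radii. Starting from the empty family, apply Lemma 4.1 successively with $\Delta_n$ and $\varepsilon=2^{-n}$. The successive modifications of each function converge uniformly and in energy.

The limits form a commuting family in $\mathcal C_c(D)$. For each $z\in\frac12\Delta_n$, this family contains a function $c$ with
$$c(z)\ge\tfrac12,\qquad\operatorname{supp}c\subset\Delta_n,\qquad\|c\|\le2^{1-n}. \tag{4.2}$$
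By Zorn's lemma, it lies in a maximal commuting family $\mathcal M\subset\mathcal C_c(D)$.

For each disk $\Delta\Subset D$, take $f_\Delta,g_\Delta$ from Lemma 3.3 with $\mathcal B=\mathcal M$. Let $z\in\Delta$. There are infinitely many $n$ with $z\in\frac12\Delta_n$ and $\Delta_n\subset\Delta$. For the corresponding functions (4.2), the compositions $c\circ g_\Delta$ are continuous, lie in $W^{1,2}$, and are supported in a fixed bounded set. They are at least $1/2$ on the continuum $g_\Delta^{-1}(z)$, and their Dirichlet integrals $\|c\|^2$ tend to zero. So this continuum has zero conformal capacity and is a point. Hence $f_\Delta|_\Delta$ is a homeomorphism.

These homeomorphisms are compatible. If $\psi\in C_c^\infty(f_\Delta(\Delta))$, then $\psi\circ f_\Delta$ commutes with $\mathcal M$, by Remark 3.6 and Corollary 2.6. By maximality it belongs to $\mathcal M$. Lemma 3.3(b), applied to another disk $\Delta'$, shows that $f_\Delta\circ g_{\Delta'}$ is in $W^{1,2}_{loc}$ on $f_{\Delta'}(\Delta\cap\Delta')$. Its differential is $Df_\Delta(Df_{\Delta'})^{-1}$, evaluated at $g_{\Delta'}$. This is complex linear, since both maps solve (1.1). By Weyl's lemma, the transition map is conformal.

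The charts $f_\Delta$ thus make $D$ a Riemann surface homeomorphic to a plane domain. By Koebe's general uniformization theorem, it has a conformal embedding $F$ into $\mathbb C$. Then $F$ is a homeomorphic $W^{1,1}_{loc}$ solution of (1.1), and $F^{-1}\in W^{1,2}_{loc}$.

To verify (1.2), take $\eta$ Borel and zero off $(r_1,r_2)$, and put $s=|F^{-1}-z_0|$. By Fuglede's theorem, $\rho=\eta(s)|\nabla s|$ is admissible for $F\Gamma$ apart from a family of modulus zero. Since $\big|\nabla|z-z_0|\big|_\mu^2=K^T_\mu(z,z_0)$, formulas (2.1) and (3.4) show that $\int\rho^2$ equals the right side of (1.2). ∎

## 5. Necessary conditions for solvability

*End of the proof of Theorem 1.5.* The implication (i)⇒(ii) is trivial. Let $f$ be a homeomorphic ACL solution. Then $\int_EJ\le m(fE)$ for Borel sets $E$ [LV, Lemma III.3.3], and $|Df|^2\le KJ$. So $f\in W^{1,1}_{loc}$ on every open set where $K$ is locally integrable.

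Put $\psi(w)=\log\log(1/|w-f(z_0)|)$. By (2.1), in a small punctured neighborhood $U$ of $z_0$,
$$\int_U|\nabla(\psi\circ f)|_\mu^2\,dm\le\int_{fU}|\nabla\psi|^2\,dm<\infty .$$
Thus $\psi\circ f$ is a barrier. ∎

This argument needs $K$ to be locally integrable only in the punctured neighborhood.

Now let $\Phi:[1,\infty)\to[0,\infty]$ be any Borel function. Its greatest non-decreasing convex minorant is
$$\Phi_0(t)=\inf\Big\{\sum\lambda_j\Phi(t_j):\ \lambda_j>0,\ t_j\ge1,\ \sum\lambda_j=1,\ \sum\lambda_jt_j\ge t\Big\},\qquad t\ge0,$$
where the sums are finite. Let $\mathbb D$ be the unit disk.

**Theorem 5.1.** *Every equation (1.1) in $\mathbb D$ with $\int_{\mathbb D}\Phi(K_\mu)\,dm<\infty$ has a homeomorphic ACL solution if and only if*
$$\int_1^\infty\log^+\Phi_0(t)\,\frac{dt}{t^2}=\infty. \tag{5.2}$$

*Proof.* Under (5.2), $\Phi_0$ grows at least linearly, so $K\in L^1$. Sufficiency then follows from the convex case [RSY, Section 4], applied to $\Phi_0\le\Phi$.

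Suppose the integral converges. Then $\Phi_0$ is finite and continuous. Put $C=\Phi_0(1)+1$. For $n\ge0$, let $k_n$ be the largest $t\in[1,n^2+1]$ with $\Phi_0(t)\le2^nC$. If $k_n<n^2+1$, then $\Phi_0(k_n)=2^nC$. So at most $1+\log_2^+\Phi_0(t)$ such indices have $k_n\le t$. Hence
$$\sum_n\frac1{k_n}\le\sum_n\frac1{n^2+1}+\int_1^\infty\big(1+\log_2^+\Phi_0(t)\big)\frac{dt}{t^2}<\infty.$$

Choose a $2\pi$-periodic step function $Q_n\ge1$ with mean $m_n\ge k_n$ such that the mean of $\Phi(Q_n)$ is at most $2^nC+1$. In the ring $R_n=\{2^{-n-1}<|z|<2^{-n}\}$ put
$$K(re^{i\theta})=Q_n(l_n\theta),\qquad\mu=-\frac z{\bar z}\,\frac{K-1}{K+1},$$
with positive integers $l_n$ to be chosen. Then $\int_{\mathbb D}\Phi(K)<\infty$, and $K$ is locally bounded off $0$. The energy density is $|\nabla a|_\mu^2=Ka_r^2+a_\theta^2/(Kr^2)$.

Let $p_n$ be a periodic primitive of $Q_n/m_n-1$. In $R_n$ set
$$\Theta=\theta+\chi_n(r)\,p_n(l_n\theta)/l_n,\qquad\chi_n\in C_c^\infty(2^{-n-1},2^{-n}),\quad0\le\chi_n\le1 .$$
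The derivative $\Theta_\theta$ is bounded independently of $\chi_n$ and $l_n$, and it equals $K/m_n$ where $\chi_n=1$. Also $\Theta_r=O(1/l_n)$ for fixed $\chi_n$. Choose $\chi_n=1$ outside sufficiently thin boundary layers, and then choose $l_n$ large. This gives
$$\int_{R_n}|\nabla\Theta|_\mu^2\,dm\le\frac{2\pi\log2}{m_n}+2^{-n}.$$
So $\|\Theta\|<\infty$, while $\Theta-\theta$ is single-valued and locally Lipschitz off $0$.

A homeomorphic ACL solution would give a barrier at $0$, and hence functions (2.2). But then
$$2\pi=\Big|\int\nabla c_j\wedge\nabla\Theta\,dm\Big|\le\|c_j\|\,\|\Theta\|\to0,$$
a contradiction. ∎

**Remark 5.3.** One cannot replace $\Phi_0$ by $\Phi$ in (5.2), even for non-decreasing $\Phi\ge t$. Let $t_0=1$, $t_{n+1}=e^{t_n}$, $\Phi(1)=1$, and $\Phi=t_{n+1}$ on $(t_n,t_{n+1}]$. Each of these intervals contributes at least $1/2$ to $\int t^{-2}\log\Phi\,dt$, whereas $\Phi_0(t)=t$ for $t\ge1$.

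## 6. Historic comments and final remarks

Conditions of the type (1.3) originate with Lehto [Le]. Exponential and subexponential constraints were treated by David [Da], Brakalova and Jenkins [BJ], Iwaniec and Martin (see [AIM, Chapter 20]), and Gutlyanskii, Martio, Sugawa and Vuorinen [GMSV]. For non-decreasing convex $\Phi$, Theorem 5.1 is the criterion of [RSY], whose necessity part develops a radial example of Iwaniec and Martin.

The closest analogue of Theorem 1.5 concerns metric surfaces of locally finite area. Building on Rajala [Ra], Ntalampekos and Romney [NR, Theorem 7.4] showed that a weakly quasiconformal parametrization is a homeomorphism if the nonconstant paths through each point have modulus zero. That is a sufficient condition for a given parametrization. Here the barriers need not commute, and the solution has to be selected along with them.

If $K$ is locally bounded off a totally disconnected compact null set, our problem is akin to mapping a domain conformally onto one with only point boundary components. Koebe's circle domain conjecture, a proof of which is announced in [O], allows round components as well. We do not use it.

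Several devices above are borrowed. The level-curve analysis in Lemma 2.3 follows the work of Alberti, Bianchini and Crippa [ABC] on Lipschitz functions. The decomposition of divergence-free fields into paths goes back to S. Smirnov. Step 1 of Lemma 3.3 adapts the Hilbert–Courant construction of slit mappings, and Step 2 of Lemma 4.1 uses the Meyers–Serrin patching.

The first example shows that Lipschitz barriers do not suffice for a criterion. It is a Lavrentiev phenomenon, cf. [Zh], and uses Ponomarev's construction [Po].

**Example 6.1.** *There is a solvable equation, with $K\in L^p_{loc}$ for all $p<\infty$, that has no locally Lipschitz barrier at some point. In particular, (1.3) fails there.*

Start from $[-1,1]^2$. Obtain the squares of generation $k$ by placing a concentric square in each quarter of each square of generation $k-1$. Use half-sides $4^{-k}$ in the $z$-plane and $2^{-k-1}(1+(k+1)^{-2})$ in the $w$-plane. Call a quarter minus its square a frame.

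Let $g$ map each $w$-frame onto the corresponding $z$-frame, radially and affinely in the maximum norm. Extend $g$ by continuity, and by the identity outside the initial square. On frames of generation $k$ we have $|Dg|=O(k^32^{-k})$ and dilatation $O(k^3)$. The $z$-frames of that generation have total area $O(4^{-k})$. The limit set in the $z$-plane has null coordinate projections. So $f=g^{-1}$ is ACL, with dilatation in every $L^p_{loc}$. The map $g$ is Lipschitz, and $Dg=0$ a.e. on the limit set $E$ in the $w$-plane.

Choose $w_0\in E$ by taking upper right and lower left quarters alternately. The frames of generation $k$ stay at distance at least $c2^{-k}$ from $w_0$, and they cover area $O(k^{-3}\rho^2)$ of each disk $B(w_0,\rho)$. Therefore
$$\int_{[-1,1]^2\setminus E}|w-w_0|^{-2}\,dm\le C\sum k^{-2}<\infty.$$
A locally Lipschitz barrier at $g(w_0)$ would give Lipschitz functions (2.2), with $\nabla(c_j\circ g)=0$ a.e. on $E$. Then
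$$2\pi=\Big|\int\nabla(c_j\circ g)\wedge\nabla\arg(w-w_0)\,dm\Big|\le C\|c_j\|\to0,$$
which is impossible.

Here $m(E)>0$. Composing $f$ with quasiconformal maps that are conformal off $E$ gives conformally inequivalent solutions. So no uniqueness statement can be added to Theorem 1.5.

**Example 6.2.** *Without the assumption $K\in L^1_{loc}$, condition (iii) does not imply (ii).*

Let $S$ be the attractor of the maps $z/4+x_j+ij/4$, $0\le j\le3$, where $x_0=x_2=0$ and $x_1=x_3=3/4$. It has finite length and meets every line $y=t$ with $0\le t\le1$. The four images of $Q=[-\frac14,\frac54]^2$ are disjoint and lie in $Q'=[-\frac1{16},\frac{17}{16}]^2$. Fix two disjoint closed square frames $R_1,R_2$ surrounding $Q'$ in the interior of $Q$.

In each iterated image of $R_1$, let $f$ be a bi-Lipschitz twist fixing the boundary. Take so many turns that every segment crossing that frame has an image of length at least $1$. Let $f$ be the identity elsewhere. Then $f$ is a homeomorphism, locally quasiconformal off $S$. It is not ACL, because it has unbounded variation on $Q\cap\{y=t\}$ for all $t\in[0,1]$. Let $\mu$ be its complex dilatation.

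Barriers exist off $S$, where $K$ is locally bounded. For $z_0\in S$, let $h$ increase by $1/k$ across the $k$-th generation image of $R_2$ surrounding $z_0$, and let $h$ be constant between these frames. Since $\mu=0$ on the frames, this can be done with energy at most $C\sum k^{-2}$. So (iii) holds.

If $F$ were a homeomorphic ACL solution, then $F\circ f^{-1}$ would be a homeomorphism conformal off $S$. By Painlevé's theorem on sets of finite length, it would be conformal everywhere. This would make $f$ ACL, a contradiction.
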